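\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{End effects for a thin rigid fiber in Stokes flow:\\ the tumbling period and the error in slender body theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

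\begin{abstract}
We study a straight rigid fiber of aspect ratio $1/\epsilon$ whose ends are closed by caps of a fixed shape. We prove that the relative flow near each end, multiplied by $\abs{\log\epsilon}^{1/2}$, converges to a unique flow past a semi-infinite cylinder. This gives an asymptotic formula for the rate at which the fiber turns in shear. Whenever the fiber tumbles, its equivalent aspect ratio is at least of order $\epsilon^{-1}\abs{\log\epsilon}^{-1/4}$, and this order is attained for long spheroidal caps. The classical law of Cox, which has the exponent $-1/2$, is therefore not asymptotically correct for any cap. For a sedimenting fiber we compute the leading effect of the cap and prove an {\it a priori} error bound of optimal order for a well-posed slender body approximation.
\end{abstract}

\section{Introduction}
Models of fiber suspensions rest on two single-particle problems: how a rigid fiber settles under a load, and how it turns in a shear flow. Let $\Sigma_\epsilon$ be a straight fiber with axis $\be_3$, length $2$ and radius $\epsilon$, closed at both ends by a cap of fixed shape $\K$ on the scale $\epsilon$. The cap may be flat, rounded, pointed or hollowed (see Section \ref{geometry}). With unit viscosity, both problems reduce to
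\begin{equation}\label{stokes}
\begin{aligned}
-\Delta u+\nabla p=0,\quad \dv u&=0 &&\text{in }\R^3\setminus\Sigma_\epsilon,\\
u&=V &&\text{on }\p\Sigma_\epsilon,\\
u&\to0 &&\text{as }\abs{x}\to\infty,
\end{aligned}
\end{equation}
where $V=\bv+\bo\times x$ is a rigid motion. Throughout, we write
\[ L=\abs{\log\epsilon},\qquad D=\operatorname{diag}(4\pi,4\pi,2\pi),\qquad G(x)=\frac1{8\pi}\Big(\frac{{\bf I}}{\abs x}+\frac{xx^{\rm T}}{\abs x^3}\Big). \]

Slender body theory \cite{johnson,keller} replaces \eqref{stokes} by an equation on the centerline. Mori, Ohm and Spirn justified it when the line force density is given, for closed loops \cite{closed} and for fibers with spheroid-like ends and a force that decays there \cite{free}. On a rigid fiber the force density is unknown. For a closed loop, Mori and Ohm \cite{rigid} bounded the resulting error by $\sqrt\epsilon$, up to logarithms, in terms of an assumed $C^1$ solution of the regularized slender body equations. They later analyzed the velocity-to-force map of a straight periodic fiber \cite{inverse}. H\"ofer, Prange and Sueur \cite{hps} derived the motion of rigid filaments to leading order in $1/L$. None of these results resolves the flow at a blunt end.

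In shear, the ends set the time scale of the motion. By the work of Jeffery \cite{jeffery} and Bretherton \cite{bretherton}, the axis $\bm d$ of a free body of revolution in a linear flow with strain $\mathsf E$ and spin $\mathsf W$ satisfies
\begin{equation}\label{jeffery}
\dot{\bm d}=\mathsf W\bm d+\beta\big(\mathsf E\bm d-(\bm d\cdot\mathsf E\bm d)\bm d\big),
\end{equation}
where $\beta$ depends only on the shape. If $\abs\beta<1$, the body tumbles in a simple shear of unit rate with period $2\pi(r_{\rm e}+r_{\rm e}^{-1})$. Here $r_{\rm e}=\sqrt{(1+\beta)/(1-\beta)}$ is the \emph{equivalent aspect ratio}. If $\beta\ge1$, the body does not tumble. A fiber of zero thickness has $\beta=1$, so the period is invisible to a centerline theory. For a spheroid, $r_{\rm e}=1/\epsilon$. For blunt ends, Cox \cite{cox} derived by matched asymptotics the widely used law
\begin{equation}\label{cox}
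r_{\rm e}\sim c\,\epsilon^{-1}L^{-1/2},
\end{equation}
with a constant depending on the end shape. The usual value $c=1.24$ for a cylinder is a fit to experiments. Our main result shows that the exponent in \eqref{cox} is not correct.

\begin{theorem}\label{thm:tumble}
For every cap $\K$ there is a real number $\kappa=\kappa(\K)$, given by \eqref{kappa} below, such that
\begin{equation}\label{beta}
\frac{1-\beta}{2}=\frac{3\kappa}{4\pi}\,\epsilon^2L^{1/2}+O(\epsilon^2)\qquad\text{as }\epsilon\to0 .
\end{equation}
In particular, if $\kappa>0$ then
\begin{equation}\label{law}
r_{\rm e}=\Big(\frac{4\pi}{3\kappa}\Big)^{1/2}\epsilon^{-1}L^{-1/4}\big(1+O(L^{-1/2})\big),
\end{equation}
and if $\kappa<0$ the fiber does not tumble for small $\epsilon$. For every cap and all small $\epsilon$, either the fiber does not tumble or $r_{\rm e}\ge c(\K)\,\epsilon^{-1}L^{-1/4}$ with $c(\K)>0$.
\end{theorem}

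The next theorem shows that \eqref{law} does occur. Let $\K_\lambda$ be the cap formed by half of a spheroid, of length $\lambda$ fiber radii.

\begin{theorem}\label{thm:spheroid}
The function $\lambda\mapsto\kappa(\K_\lambda)$ is real analytic on $(0,\infty)$, and
\[ \kappa(\K_\lambda)=\frac{2\pi}{\sqrt{\log\lambda}}+O\Big(\frac1{\log\lambda}\Big)\qquad\text{as }\lambda\to\infty. \]
Hence it is positive for all large $\lambda$, and its zeros, if any, are isolated.
\end{theorem}

We do not determine the sign of $\kappa$ for the flat or the hemispherical cap. For these, Theorem \ref{thm:tumble} disproves \eqref{cox}, but it identifies the true order only if $\kappa\ne0$. Nor do we dispute the usefulness of \eqref{cox} as a fit: between aspect ratios $10$ and $100$, the factor $L^{1/4}$ changes by less than $20\%$.

The same analysis applies to sedimentation. Given a force $\bm F$ and a torque $\bm T\perp\be_3$, let $\bv^{\rm r},\bo^{\rm r}$ be the true velocities of the fiber. Let $K_\epsilon(s)$ be the average of $G(s\be_3+y-y')$ over $y,y'$ in the circle of radius $\epsilon$ about the origin in the plane normal to $\be_3$. We consider the slender body approximation
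\begin{equation}\label{sbt}
K_\epsilon*g=\bv^{\rm s}+\bo^{\rm s}\times s\be_3\ \text{ on }(-1,1),\qquad \int g\,ds=\bm F,\qquad\int s\be_3\times g\,ds=\bm T,
\end{equation}
for $\bo^{\rm s}\perp\be_3$ and $g\in H^{-1/2}(\R)$ supported in $[-1,1]$. This is a regularization of the Keller--Rubinow equation (see Section \ref{sec:sbt}). Related angle-averaged models appear in \cite{andersson,koens}.

\begin{theorem}\label{thm:sed}
Let $\K$ be a cap and let $\epsilon$ be small.
\begin{enumerate}
\item[(a)] The system \eqref{sbt} has a unique solution, and
\[ \abs{\bv^{\rm r}-\bv^{\rm s}}+\abs{\bo^{\rm r}-\bo^{\rm s}}\le C(\K)\,\epsilon L\,(\abs{\bm F}+\abs{\bm T}). \]
\item[(b)] Let $\bv^0$ be the true velocity of the fiber with flat ends. There is a diagonal matrix $\Theta(\K)$, positive definite unless $\K$ is flat, such that
\[ \bv^{\rm r}-\bv^0=\tfrac12\,\epsilon L\,D^{-2}\Theta\bm F+O(\epsilon L^{1/2}\abs{\bm F}). \]
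\end{enumerate}
\end{theorem}

The velocities have size $L$, so the relative error in (a) is $O(\epsilon)$. By (b), no approximation that ignores the shape of the cap can achieve a better order for all caps.

\subsection{Outline of the proof of Theorem \ref{thm:tumble}}
Magnified by $1/\epsilon$, an end of the fiber becomes the semi-infinite body $\K$, which lies in the cylinder $Z=\{x_1^2+x_2^2\le1\}$. The first step is to identify the flow on this scale. We extend $u$ by $V$ inside the fiber and write $B_r$ for the ball of radius $r$ about the origin.

\begin{theorem}\label{thm:end}
For each $a\in\R^3$ there is a unique $h^a\in H^1_{\rm loc}(\R^3)$ which vanishes on $\K$, solves the Stokes equations outside $\K$, and satisfies
\[ \int_{B_r}\abs{\nabla h^a}^2=O(r),\qquad \frac1{\abs{B_r}}\int_{B_r}h^a=a\sqrt{\log r}+O(1)\qquad\text{as }r\to\infty . \]
If $u$ solves \eqref{stokes} with $\abs\bv+\abs\bo\le1$ and $a=V(-\be_3)$, then for each fixed $r$
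\[ \big\|L^{1/2}(V-u)(-\be_3+\epsilon\,\cdot\,)-h^a\big\|_{H^1(B_r)}\le C(\K,r)\,L^{-1/2}. \]
\end{theorem}

The square root of a logarithm is known in scalar problems. It appears in the harmonic measure of the tip of a segment for the random walk in $\mathbb Z^3$ \cite[Section 2.4]{lawler}. Peng and Schnitzer \cite{peng} recently obtained it for the ends of truncated slender conductors by asymptotic analysis, and put it forward as a universal end scaling. What Theorem \ref{thm:end} adds is a proof for the Stokes system, with a unique limit and a rate. We show that the mean $U$ of the relative velocity at distance $e^t$ from the tip satisfies $dU/dt=U/(2t)$ up to an integrable error. A Campanato-type iteration controls that error.

The second step uses Eshelby's device of a uniformly polarized inclusion \cite{eshelby}. Inside $Z$, the ambient shear equals the flow generated by a uniform density of stresslets filling $Z$. The stresslets within the fiber do no work against a rigid motion. The torque on a fiber aligned with the flow therefore comes only from the stresslets beyond its ends, where Theorem \ref{thm:end} applies. That torque is $2\kappa\epsilon^2L^{-1/2}+O(\epsilon^2L^{-1})$, where, with $h=h^{\be_1}$,
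\begin{equation}\label{kappa}
\kappa=-2\lim_{r\to\infty}\int_{(Z\setminus\K)\cap\{x_3>-r\}}(\p_3h_1+\p_1h_3)\,dx .
\end{equation}
The law \eqref{cox} would require a torque of order $\epsilon^2$.

Section \ref{framework} contains the variational setting. Theorems \ref{thm:end}, \ref{thm:tumble}, \ref{thm:spheroid} and \ref{thm:sed} are proved in Sections \ref{sec:end}, \ref{sec:tumble}, \ref{sec:spheroid} and \ref{sec:sed}, respectively.

\section{Geometry and variational framework}\label{framework}

\subsection{Slender body geometry}\label{geometry}
Write $z=x_3$, $\rho=(x_1^2+x_2^2)^{1/2}$ and $\Cy=Z\cap\{z\ge0\}$. A \emph{cap} is a set $\K\subset\Cy$ that is invariant under rotations about $\be_3$, is the closure of a Lipschitz domain, has connected complement, and has $\Cy\setminus\K$ bounded. The flat cap is $\Cy$ itself, and
\[ \K_\lambda=\big\{x\in\Cy:\ z\ge\lambda\big(1-\sqrt{1-\rho^2}\big)\big\}. \]
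The fiber $\Sigma_\epsilon$ is the set symmetric under $z\mapsto-z$ whose lower half is $(\epsilon\K-\be_3)\cap\{z\le0\}$.

We fix a number $\ell\ge2$ such that $\Cy\setminus\K\subset\{z<\ell\}$ and
\begin{equation}\label{ell}
\norm{h}_{L^1(\Cy)}\le\ell^{1/2}\norm{\nabla h}_{L^2(\Cy\cap\{z<\ell\})}\quad\text{for all $h\in H^1_{\rm loc}$ vanishing on $\K$.}
\end{equation}
Such an $\ell$ exists by the Poincar\'e inequality. For $\K_\lambda$ with $\lambda\ge2$ we may take $\ell=C\lambda$. Indeed, where $\K_\lambda$ has radius $\varrho(z)$, radial integration bounds the $L^1$ norm of $h$ on the unit disc by $C\abs{\log\varrho}^{1/2}$ times the $L^2$ norm of $\nabla h$ there, and $\int_0^\lambda\abs{\log\varrho}\,dz=C\lambda$.

We mostly use the \emph{stretched coordinates} $(x+\be_3)/\epsilon$, leaving the values of velocities unchanged. This divides Dirichlet integrals by $\epsilon$. The stretched fiber $\Sigma$ agrees with $\K$ in $B_{1/\epsilon}$ and is contained in the flat-ended fiber $\Sigma^0=\Cy\cap\{z\le2/\epsilon\}$.

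\subsection{Variational form of \eqref{stokes}}
Let $\V=\{w\in L^6(\R^3):\nabla w\in L^2,\ \dv w=0\}$, with norm $\norm{\nabla w}$. Norms without a subscript are $L^2$ norms. For a divergence-free field $V$, let $u_V$ be the element of $\V$ of least norm that equals $V$ on $\Sigma_\epsilon$. It solves \eqref{stokes}. Define
\[ \Res(V,V')=\int_{\R^3}\nabla u_V:\nabla u_{V'}. \]
Here $u_{V'}$ may be replaced by any $w\in\V$ equal to $V'$ on $\Sigma_\epsilon$. On $\V$ the Dirichlet form is twice the $L^2$ product of the symmetric gradients. Hence $\Res(V,\bv'+\bo'\times x)=\bm F\cdot\bv'+\bm T\cdot\bo'$, where $\bm F,\bm T$ are the force and torque exerted on the fluid.

Let $Q=\be_2\times x=z\be_1-x_1\be_3$. By symmetry, a free fiber in the shear $-x_1\be_3$ moves with velocity $\omega Q$, and \eqref{jeffery} gives $\omega=(1-\beta)/2$. The torque balance $\Res(\omega Q+x_1\be_3,Q)=0$ then yields
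\begin{equation}\label{betaR}
\frac{1-\beta}2=\frac{\Res(Q,-x_1\be_3)}{\Res(Q,Q)}.
\end{equation}

We call $h\in H^1(B_r)$ a \emph{solution in $B_r$} if $\dv h=0$, $h=0$ on $\K$, and $\int\nabla h:\nabla w=0$ for every divergence-free $w\in H^1_0(B_r)$ vanishing on $\K$. Its \emph{force} is the functional
\[ \pair fw=-\int\nabla h:\nabla w,\qquad w\in H^1_0(B_r),\quad\dv w=0, \]
which depends only on $w|_\K$. For rigid $V$, in stretched coordinates, $h_\epsilon=V-u_V$ is a solution in $B_{1/\epsilon}$. Its force is $\pair{f_\epsilon}w=\int\nabla u_V:\nabla w$. This last expression is defined on all of $\V$ and depends only on $w|_\Sigma$.

Fix a radial $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and $\int\abs x^2\eta=0$, and let $\eta_r=r^{-3}\eta(\cdot/r)$. For a solution $h$ we set
\[ U(r)=\int\eta_rh,\qquad E(r)=\Big(\frac1r\int_{B_r}\abs{\nabla h}^2\Big)^{1/2},\qquad t=\log r . \]
By the Poincar\'e inequality, $U(r)$ differs by at most $CE(r)$ from the mean of $h$ on $B_r$, and from $(\eta_s*h)(y)$ whenever $s\ge r/8$ and $\abs y+s\le r$.

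\subsection{Important inequalities}
The constants in this subsection and in Section \ref{sec:local} are absolute; in particular they do not depend on $\K$. Let $r\ge100$, and let $X$ be either $\Cy$ or $\Cy\cap\{z\le z_0\}$ with $1\le z_0\le r/2$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}[Extension]\label{lem:ext}
\emph{(a)} If $w\in H^1_0(B_r)$ and $\dv w=0$ on $X$, there is $\zeta\in H^1_0(B_r)$ vanishing on $X$ with $\dv\zeta=\dv w$ and $\norm{\nabla\zeta}\le C\norm{\dv w}$.

\emph{(b)} If $\xi\in H^1(X)$ is divergence-free and vanishes for $z>r/2$, it has a divergence-free extension $\Xi\in H^1_0(B_r)$, linear in $\xi$, with $\norm{\nabla\Xi}\le C\norm\xi_{H^1(X)}$.
\end{lemma}

By (b), forces act on fields defined only on the cylinder, and
\begin{equation}\label{force}
\abs{\pair f\xi}\le Cr^{1/2}E(r)\norm\xi_{H^1(\Cy)},\qquad \abs{\pair{f_\epsilon}\xi}\le C\norm{\nabla u_V}\,\norm\xi_{H^1(\Sigma^0)}.
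\end{equation}
The first bound holds for a solution in $B_r$ and $\xi$ vanishing for $z>r/2$.

We use the cutoff $\phi_r=(1-t^{-1}\log_+\rho)_+$, which equals $1$ on $Z$ and satisfies
\begin{equation}\label{cutoff}
\norm{\nabla\phi_r}_{L^2(B_{2r})}\le C(r/t)^{1/2},\qquad\norm{\phi_r}_{L^q(B_{2r})}\le Cr^{3/q}/t\quad(q=2,3).
\end{equation}

Away from the origin, $G$ is biharmonic and its pressure is harmonic. By the moment conditions on $\eta$, the kernel $H_r=G-\eta_r*G$ and its pressure are therefore supported in $B_r$. Thus, for compactly supported $g\in L^2$, the field $H_r*g$ is divergence-free and compactly supported, and
\begin{equation}\label{recip}
\int\nabla w:\nabla(H_r*g)=\int g\cdot(w-\eta_r*w),\qquad\norm{\nabla^2(H_r*g)}\le C\norm g,
\end{equation}
for any divergence-free $w$ that is $H^1$ in a ball containing $\operatorname{supp}g+B_r$. The second bound follows from Plancherel's theorem.

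\begin{lemma}[Line potential]\label{lem:line}
Let $\psi(z)\in\R^3$ satisfy $\abs\psi+r\abs{\psi'}\le1$. Let $Y=\Cy$ or $Y=\Cy\cap\{z\le2r\}$, and let $g=\pi^{-1}\mathbf 1_YD\psi(z)$. Then
\[ \norm{H_r*g-t\psi}_{H^1(Y\cap\{z\le4r\})}\le Cr^{1/2}. \]
\end{lemma}

\section{Proof of Theorem \ref{thm:end} and a corollary}\label{sec:end}

\subsection{Estimates near the end}\label{sec:local}
Let $r_*=C_0\ell$, where $C_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:decay}
There is an absolute $\theta\in(0,1/8)$ such that every solution in $B_r$, $r\ge r_*$, satisfies
\[ E(\theta r)\le\tfrac12E(r)+Ct^{-1/2}\abs{U(r)}. \]
\end{lemma}

\begin{proof}
For $g\in L^2(B_{r/2})$ let $w=H_{r/4}*g$. By \eqref{recip} and the Sobolev inequalities, $\norm{\nabla w}_{L^6}+r^{-1/2}\norm w_{L^\infty}\le C\norm g$. So \eqref{cutoff} gives $\norm{\nabla(\phi_rw)}\le Crt^{-1/2}\norm g$. By Lemma \ref{lem:ext}(a), we may correct $\phi_rw$ to a divergence-free field with the same bound which still equals $w$ on $\Cy$. Therefore
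\[ \Big|\int g\cdot(\eta_{r/4}*h-h)\Big|=\abs{\pair fw}\le Cr^{3/2}t^{-1/2}E(r)\norm g . \]
Also $\abs{\nabla\eta_{r/4}*h}\le CE(r)/r$ on $B_{r/2}$. With $s=\theta r$ and $c=U(r/4)$, we obtain
\begin{equation}\label{osc}
s^{-3/2}\norm{h-c}_{L^2(B_{2s})}\le C\big(\theta+\theta^{-3/2}t^{-1/2}\big)E(r).
\end{equation}

Next take $\chi\in C_c^\infty(B_{2s})$ with $0\le\chi\le1$, $\chi=1$ on $B_s$ and $\abs{\nabla\chi}\le C/s$. Let $w=\chi(h-c+c\,\phi_s)$, which vanishes on $\K$. By \eqref{cutoff},
\[ \norm{\nabla w-\chi\nabla h}+\norm{\dv w}\le Cs^{1/2}M,\qquad M=s^{-3/2}\norm{h-c}_{L^2(B_{2s})}+\abs c(\log s)^{-1/2}. \]
On $\Cy$ we have $\dv w=\nabla\chi\cdot h$. This is zero once $s\ge2\ell$, since then $\Cy\setminus B_s\subset\K$. We test the equation with $w-\zeta$, where $\zeta$ is given by Lemma \ref{lem:ext}(a). This gives $sE(s)^2\le Cr^{1/2}E(r)s^{1/2}M$. Using \eqref{osc}, $\abs c\le\abs{U(r)}+CE(r)$ and $\log s\ge t/2$, we find
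\[ E(\theta r)^2\le C\theta^{1/2}E(r)^2+C_\theta\,t^{-1/2}E(r)\big(E(r)+\abs{U(r)}\big). \]
Choose $\theta$ small, then $C_0$ large, and apply Young's inequality.
\end{proof}

The next lemma says that, on the scale $r$, the force is a line density $DU(r)/t$.

\begin{lemma}\label{lem:density}
Let $h$ be a solution in $B_{8r}$, $r\ge r_*$. Let $w$ be Lipschitz, divergence-free and supported in $B_r$, with $\abs w+r\abs{\nabla w}\le1$. Then
\[ \Big|\pair fw-\frac1t\,U(r)\cdot D\int_0^\infty w(z\be_3)\,dz\Big|\le C\,\frac rt\,E(8r). \]
\end{lemma}

\begin{proof}
Let $\psi(z)=w(z\be_3)$ and $g=\pi^{-1}\mathbf 1_\Cy D\psi$. The field $\xi=tw-H_r*g$ is divergence-free and vanishes for $z>4r$. On $\Cy$, both $w-\psi$ and its gradient are $O(1/r)$. Hence $\norm\xi_{H^1(\Cy)}\le Cr^{1/2}$ by Lemma \ref{lem:line}, and $\abs{\pair f\xi}\le CrE(8r)$ by \eqref{force}. On the other hand, \eqref{recip} gives
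\[ \pair f{H_r*g}=\int g\cdot(\eta_r*h)-\int g\cdot h . \]
On the support of $g$ we have $\eta_r*h=U(r)+O(E(8r))$. By \eqref{ell}, the last integral is at most $C(\ell r)^{1/2}E(8r)\le CrE(8r)$. Dividing by $t$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:ode}
There is an absolute $\gamma\in(0,1)$ with the following property. Let $h$ be a solution in $B_{8R}$, $R\ge r_*$, and set
\[ y(r)=t^{-1/2}U(r),\qquad N=\abs{y(R)}+(\log R)^{-3/2}E(8R). \]
Then
\begin{align}
E(r)&\le CN+C(r/R)^\gamma E(8R), && r_*\le r\le8R,\label{Ebound}\\
\abs{y(r)-y(R)}&\le CNt^{-1/2}+C(\log R)^{-3/2}E(8R), && r_*\le r\le R.\label{ybound}
\end{align}
\end{proposition}

\begin{proof}
Let $M=\max_{[r_*,R]}\abs y$. Apply Lemma \ref{lem:decay} at the radii $\theta^{-j}r\le R$, $j\ge1$. With $\theta^\gamma=1/2$, this gives
\begin{equation}\label{iter}
E(r)\le CM+C(r/R)^\gamma E(8R),\qquad r_*\le r\le8R .
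\end{equation}

Now let $G_1=\eta*G$ and $\Psi_r=r\p_rH_r$. Then $\Psi_r=r^{-1}\Psi(\cdot/r)$, where $\Psi=G_1+x\cdot\nabla G_1\in C_c^\infty(B_1)$. For $a\in\R^3$, the field $\Psi_ra$ solves the Stokes equations with body force $-(r\p_r\eta_r)a$ and compactly supported pressure. So $\pair f{\Psi_ra}=rU'(r)\cdot a$. Moreover,
\[ D\int_0^\infty\Psi_r(z\be_3)\,dz=D\int_0^\infty\frac d{ds}\big(sG_1(s\be_3)\big)\,ds=D\,G(\be_3)=\tfrac12{\bf I}. \]
Lemma \ref{lem:density}, applied to a multiple of $r\Psi_ra$, now yields
\[ \Big|rU'(r)-\frac{U(r)}{2t}\Big|\le\frac{CE(8r)}t,\qquad\text{that is,}\qquad\Big|\frac{dy}{dt}\Big|\le Ct^{-3/2}E(8r). \]
Insert \eqref{iter} and integrate from $t$ to $\log R$. We get
\[ \abs{y(r)-y(R)}\le CMt^{-1/2}+C(\log R)^{-3/2}E(8R). \]
If $C_0$ is large, then $Ct^{-1/2}\le1/2$ for $r\ge r_*$. Hence $M\le CN$, and both claims follow.
\end{proof}

\subsection{Passage to the limit}
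Constants may now depend on $\K$. We work in stretched coordinates, with $R=1/(8\epsilon)$ and $\abs\bv+\abs\bo\le1$. Thus $\abs V+R\abs{\nabla V}\le C$ on $B_{32R}$, and $V(0)=a$.

\begin{proof}[Proof of Theorem \ref{thm:end}]
Multiply $\phi_{16R}V$ by a cutoff on the scale $R$ that is supported in $B_{32R}$ and equals $1$ on $\Sigma^0$. Correcting the divergence by Lemma \ref{lem:ext}(a), we obtain a competitor for $u_V$. By \eqref{cutoff},
\begin{equation}\label{energy}
\norm{\nabla u_V}^2\le CR/L .
\end{equation}
By the Sobolev inequality, $\abs{\eta_s*u_V}\le CL^{-1/2}$ everywhere when $s\ge R$. So the solution $L^{1/2}h_\epsilon$ has
\[ y(R)=a+O(L^{-1/2}),\qquad E(8R)\le CL^{1/2}. \]
By Proposition \ref{prop:ode}, it is bounded in $H^1(B_r)$ for each fixed $r$ as $\epsilon\to0$. Let $h^a$ be a weak limit along a subsequence. It is a solution in every ball. Passing to the limit in \eqref{Ebound} and \eqref{ybound}, we find
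\begin{equation}\label{habound}
E(r)+\abs{U(r)-a\sqrt{\log r}}\le C\abs a\qquad\text{for }r\ge r_*,
\end{equation}
with an \emph{absolute} constant $C$. Here we take $V\equiv a$ with $\abs a=1$ and then use linearity. This proves existence.

The difference of two fields as in the theorem has $E$ and $U$ bounded. Letting $R\to\infty$ in \eqref{Ebound} shows that it is constant, and hence zero. This proves uniqueness.

Finally, the solution $d=L^{1/2}h_\epsilon-h^a$ has $y(R)=O(L^{-1/2})$ and $E(8R)\le CL^{1/2}$. Thus $N\le CL^{-1/2}$, and
\begin{equation}\label{diff}
E_d(r)\le C\big(L^{-1/2}+(r/R)^\gamma L^{1/2}\big),\qquad r_*\le r\le8R .
\end{equation}
Since $d$ vanishes on $\K$, the stated rate follows from the Poincar\'e inequality.
\end{proof}

The same tools give the classical leading term of the resistance (compare \cite{hps}).

\begin{lemma}\label{lem:lead}
In the original coordinates, for rigid motions $V,V'$ with coefficients at most $1$,
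\[ \Res(V,V')=\frac1L\int_{-1}^1V(s\be_3)\cdot DV'(s\be_3)\,ds+O(L^{-3/2}). \]
\end{lemma}

\begin{proof}
In stretched coordinates, take $r=1/\epsilon$, $\psi(z)=V'(z\be_3)$ and $g=\pi^{-1}\mathbf 1_{\Sigma^0}D\psi$. By Lemma \ref{lem:line}, \eqref{force} and \eqref{energy}, we have $\pair{f_\epsilon}{LV'-H_r*g}=O(rL^{-1/2})$. By \eqref{recip},
\[ \pair{f_\epsilon}{H_r*g}=\int g\cdot V-\int g\cdot h_\epsilon-\int g\cdot(\eta_r*u_V). \]
The second integral is $O(r^{1/2})$, by \eqref{ell} at each end and \eqref{energy}. The third is $O(rL^{-1/2})$. Now multiply by $\epsilon/L$.
\end{proof}

\section{Proof of Theorem \ref{thm:tumble}}\label{sec:tumble}
Let $S=\be_1\be_3^{\rm T}+\be_3\be_1^{\rm T}$. For a rotationally invariant measurable set $A\subset Z$, define
\[ Y_A(x)=G*\dv(S\mathbf 1_A)=-\frac3{4\pi}\int_A\frac{y_1y_3\,y}{\abs y^5}\,dx',\qquad y=x-x'. \]
The integral converges absolutely. The field $Y_A$ is continuous, divergence-free and in $H^1_{\rm loc}$, and its third component is odd in $x_1$. We need three further facts. First, if $A$ is bounded, then $Y_A\in\V$ and
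\begin{equation}\label{Yweak}
\int\nabla Y_A:\nabla w=-\int_AS:\nabla w\quad(w\in\V),\qquad\norm{\nabla Y_A}\le C\abs A^{1/2}.
\end{equation}
Second, the integral of the kernel over $y_3\in\R$ is $-y_1\be_3/(2\pi(y_1^2+y_2^2))$. Integrating this over the unit disc gives
\begin{equation}\label{YZ}
Y_Z=-\tfrac12x_1\be_3\qquad\text{on }Z .
\end{equation}
Third, $\abs{y_1}\le2$ for $x,x'\in Z$. So if $x\in Z$ and $z-z'\ge1$ for all $x'\in A$, then
\begin{equation}\label{Ydecay}
\abs{Y_A(x)}+\abs{\nabla Y_A(x)}\le C\int_A(z-z')^{-3}dx'.
\end{equation}
In particular, if $z$ is bounded above on $A$, then $Y_A$ and $\nabla Y_A$ are $O(z^{-2})$ on $\Cy$ as $z\to\infty$.

To pair such fields with a force, we truncate them. Let $\xi\in H^1(\Cy)$ be divergence-free with $\xi_3$ odd in $x_1$. Let $\chi_r(z)$ equal $1$ for $z\le r$, equal $0$ for $z\ge r+1$, and be linear in between. The function $\chi_r'\xi_3$ has mean zero on the cell $\Cy\cap\{r<z<r+1\}$. It is therefore the divergence of a field $\zeta_r\in H_0^1$ of the cell, with norm at most $C\norm\xi_{L^2(\text{cell})}$. Put $\xi^r=\chi_r\xi-\zeta_r$. By \eqref{force}, for $r_*\le r\le r'\le2r$,
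\begin{equation}\label{dyadic}
\begin{aligned}
\abs{\pair f{\xi^{r}}}&\le Cr^{1/2}E(8r)\norm\xi_{H^1(\Cy\cap\{z<r+1\})},\\
\abs{\pair f{\xi^{r'}-\xi^r}}&\le Cr^{1/2}E(8r)\norm\xi_{H^1(\Cy\cap\{r<z<2r+1\})},
\end{aligned}
\end{equation}
with absolute constants. If $\abs\xi+\abs{\nabla\xi}=O(z^{-2})$, the second bound is $O(E(8r)/r)$. For the force $f^a$ of $h^a$, we may therefore define
\[ \pair{f^a}\xi=\lim_{r\to\infty}\pair{f^a}{\xi^r}. \]
This number depends only on $\xi|_\K$.

\begin{lemma}\label{lem:pair}
Suppose that $z$ is bounded above on $A$. Then
\[ L^{1/2}\pair{f_\epsilon}{Y_A}=\pair{f^a}{Y_A}+O(L^{-1/2}). \]
If $A$ is bounded, then $\pair{f^a}{Y_A}=\int_AS:\nabla h^a$.
\end{lemma}

\begin{proof}
Let $\xi=Y_A$. By \eqref{force}, \eqref{energy} and \eqref{dyadic}, the pairings of $\xi-\xi^R$ with $f_\epsilon$ and with $f^a$ are $O(1/R)$. The functional $L^{1/2}f_\epsilon-f^a$ is the force of $d$. Sum \eqref{dyadic} over the radii $r_j=2^jr_*\le R$ and use \eqref{diff}. This gives
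\[ \abs{\pair{L^{1/2}f_\epsilon-f^a}{\xi^R}}\le C\sum_j\frac{E_d(8r_j)}{r_j}\le C\big(L^{-1/2}+R^{-\gamma}L^{1/2}\big)\le CL^{-1/2}. \]
For bounded $A$, \eqref{Yweak} and $S:\nabla V=0$ give
\begin{equation}\label{work}
\pair{f_\epsilon}{Y_A}=-\int_AS:\nabla u_V=\int_AS:\nabla h_\epsilon .
\end{equation}
Multiply by $L^{1/2}$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tumble}]
Let $A=Z\setminus\K$ and define
\begin{equation}\label{kappa2}
\kappa=-2\pair{f^{\be_1}}{Y_A}.
\end{equation}
This agrees with \eqref{kappa}. Indeed, Lemma \ref{lem:pair} evaluates the contribution of $A\cap\{z>-r\}$. The field of $Z\cap\{z<-r\}$ and its gradient are $O((r+z)^{-2})$ on $\Cy$, so its contribution is $O(1/r)$ by \eqref{dyadic}.

Take $V=Q$, so that $a=-\be_1$, and pass to stretched coordinates. The cylinder $Z$ is the disjoint union of $\Sigma$, $A$, and the mirror image $A'$ of $A$ in the midplane of the fiber. By \eqref{YZ},
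\[ -x_1\be_3=2Y_\Sigma+2Y_A+2Y_{A'}\qquad\text{on }\Sigma^0 . \]
Since $h_\epsilon=0$ on $\Sigma$, \eqref{work} gives $\pair{f_\epsilon}{Y_\Sigma}=0$. Reflection in the midplane sends $Q$ to $-Q$ and $Y_A$ to $-Y_{A'}$. The last two terms therefore contribute equally, and Lemma \ref{lem:pair} gives
\[ \pair{f_\epsilon}{-x_1\be_3}=4\pair{f_\epsilon}{Y_A}=2\kappa L^{-1/2}+O(L^{-1}). \]
On returning to the original coordinates, we gain one factor $\epsilon$ from the Dirichlet integral and one from $x_1$. Together with Lemma \ref{lem:lead}, this yields
\[ \Res(Q,-x_1\be_3)=\epsilon^2\big(2\kappa L^{-1/2}+O(L^{-1})\big),\qquad\Res(Q,Q)=\frac{8\pi}{3L}\big(1+O(L^{-1/2})\big). \]
Now \eqref{betaR} gives \eqref{beta}. The remaining claims follow from $(1-\beta)/2=1/(1+r_{\rm e}^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:spheroid}}\label{sec:spheroid}

\subsection{Long caps}
Let $\lambda$ be large. We take $\ell=C\lambda$, so that $r_*=C'\lambda\ge4\lambda$. All constants in this subsection are absolute. Let $f=f^{\be_1}$, let $P=\{\rho^2+(z-\lambda)^2/\lambda^2\le1\}$, let $A=Z\setminus\K_\lambda$, and now let $A'$ be the mirror image of $A$ in the plane $z=\lambda$. Then $Z=A\cup P\cup A'$.

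We use Eshelby's theorem \cite{eshelby} in its Fourier form (see \cite{mura}). If $m$ is a smooth even multiplier, homogeneous of degree zero, then $m(\nabla)\mathbf 1_P$ is constant inside $P$. Its value is the mean of $m(\omega_1,\omega_2,\omega_3/\lambda)$ over $\omega$ in the unit sphere. We denote this mean by $[\,m\,]$.

The multiplier of $\p_j(Y_P)_i$ is $-n_j\big((Sn)_i-2n_in_1n_3\big)$, where $n=k/\abs k$. By parity, only $(i,j)=(1,3)$ and $(3,1)$ have nonzero mean. With $q=n_3^2$, averaging over the azimuth shows that these means are $-[q^2]$ and $-\frac12[(1-q)(1-2q)]$. Also $Y_P$ vanishes at the center of $P$. By \eqref{YZ},
\[ Y_Z-Y_P=\alpha_1(z-\lambda)\be_1+\alpha_2x_1\be_3\ \text{ on }P,\qquad\alpha_1=[q^2],\quad\alpha_2=[q^2]-\tfrac32[q]. \]
The substitution $\nu=\lambda^2(1-\omega_3^2)/\omega_3^2$ gives
\[ [q^j]=\frac1{2\lambda^2}\int_0^\infty(1+\nu)^{-j}(1+\nu/\lambda^2)^{-3/2}d\nu . \]
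Hence $\alpha_1=(2\lambda^2)^{-1}(1+O(\lambda^{-1}))$ and $\alpha_2=O(\lambda^{-2}\log\lambda)$.

Let $\psi(z)=\min(z-\lambda,0)/\lambda$. Since $\K_\lambda\cap\{z\le\lambda\}\subset P$, we have
\begin{equation}\label{split}
Y_A=\alpha_1\lambda\,\psi(z)\be_1+\xi\ \text{ on }\K_\lambda,\qquad\xi=\begin{cases}\alpha_2x_1\be_3-Y_{A'},&z\le\lambda,\\ Y_A,&z\ge\lambda.\end{cases}
\end{equation}
The two formulas for $\xi$ agree on the disc $Z\cap\{z=\lambda\}\subset P$. So $\xi$ is a divergence-free field in $H^1(\Cy)$, and $\xi_3$ is odd in $x_1$.

We claim that $\norm\xi_{H^1(\Cy)}\le C/\lambda$. The cross section of $A$ at height $\lambda-s$ has area $\pi\min(1,s^2/\lambda^2)$. The part of $A$ with $s<1$ has volume $O(\lambda^{-2})$. Its field is $O(1/\lambda)$ in $H^1(Z\cap\{z>\lambda\})$: use \eqref{Yweak} and the Sobolev inequality for $z<\lambda+1$, and \eqref{Ydecay} beyond. By \eqref{Ydecay}, the field of the rest of $A$ and its gradient are bounded at height $z>\lambda$ by
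\[ C\int_1^\infty\frac{\min(1,s^2/\lambda^2)}{(s+z-\lambda)^3}\,ds\le C\min\big(\lambda^{-2}\log\lambda,\ (z-\lambda)^{-2}\big). \]
This contributes $O(\lambda^{-3/2}\log\lambda)$ to the norm, as does the term $\alpha_2x_1\be_3$. The estimate for $Y_{A'}$ is the mirror image of that for $Y_A$, so the claim follows. Moreover $\abs\xi+\abs{\nabla\xi}\le Cz^{-2}$ for $z\ge2\lambda$. Thus \eqref{habound} and \eqref{dyadic} give
\[ \abs{\pair f\xi}\le Cr_*^{1/2}\lambda^{-1}+Cr_*^{-1}\le C\lambda^{-1/2}. \]

For the main term, take $\chi\in C_c^\infty(B_{r_*})$ equal to $1$ on $B_{r_*/2}$ and varying on the scale $r_*$. Let $w=\operatorname{curl}(x_2\chi\psi(z)\be_3)$. This formula contains no $z$ derivative, so $\abs w+r_*\abs{\nabla w}\le C$. Also $w=\psi\be_1$ on $\Cy$, and $\int_0^\infty\psi\,dz=-\lambda/2$. Lemma \ref{lem:density} and \eqref{habound}, with $t=\log r_*=\log\lambda+O(1)$, give
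\[ \pair f{\psi\be_1}=-2\pi\lambda\,t^{-1/2}+O(\lambda/t). \]
Inserting these estimates into \eqref{split} and \eqref{kappa2}, we obtain $\kappa=2\pi t^{-1/2}+O(1/t)$, as required.

\subsection{Analyticity}
Fix $\lambda>0$, and let $h=h^{\be_1}$ be the end flow of $\K_\lambda$, with force $f$. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $\Cy\cap\{z\le\lambda\}$. For small $\delta$, the diffeomorphism $\Phi_\delta(x)=x+\delta\chi z\be_3$ maps $\Cy$ onto $\Cy$ and $\K_\lambda$ onto $\K_{(1+\delta)\lambda}$. The Piola transform
\[ \Pi_\delta w=\big(\nabla\Phi_\delta\,w/\det\nabla\Phi_\delta\big)\circ\Phi_\delta^{-1} \]
preserves divergence-free fields. Let $b_\delta(w,w')=\int\nabla\Pi_\delta w:\nabla\Pi_\delta w'$. After a change of variables, $b_\delta-b_0$ is an integral over $\operatorname{supp}\chi$ that is bilinear in $(w,\nabla w)$ and $(w',\nabla w')$. Its coefficients are analytic in $\delta$ and vanish at $\delta=0$.

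Let $\V_0$ be the closure in $\V$ of the compactly supported fields vanishing on $\K_\lambda$. A Neumann series gives $w_\delta\in\V_0$, analytic in $\delta$, with
\[ b_\delta(w_\delta,\cdot)=-(b_\delta-b_0)(h,\cdot)\quad\text{on }\V_0 . \]
Since $w_\delta\in\V$, the field $\Pi_\delta(h+w_\delta)$ has the same growth as $h$. By the uniqueness in Theorem \ref{thm:end}, it is the end flow of $\K_{(1+\delta)\lambda}$. Let $f_\delta$ be its force.

Let $A_0=Z\cap\{z\le z_0\}$, where $z_0$ lies above $\operatorname{supp}\chi$. By Lemma \ref{lem:pair}, bounded subsets of the cap contribute nothing to \eqref{kappa2}. So $\kappa(\K_{(1+\delta)\lambda})=-2\pair{f_\delta}{Y_{A_0}}$. On $\Cy$ we have $Y_{A_0}=-\frac12x_1\be_3-Y_{Z\setminus A_0}$, and the right side is real analytic in $\{z<z_0\}$. Therefore $\xi_\delta=\Pi_\delta^{-1}Y_{A_0}$ is analytic in $\delta$ with values in $H^1(\Cy)$, and it is independent of $\delta$ outside $\operatorname{supp}\chi$.

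Let $\Xi_\delta$ be the extension of $\xi_\delta-\xi_0$ given by Lemma \ref{lem:ext}(b). Let $\Xi\in\V$ be the sum of the extensions of the dyadic pieces of $\xi_0$ used in \eqref{dyadic}. This sum converges because the piece at radius $r$ has norm $O(r^{-3/2})$. Then
\[ \pair{f_\delta}{Y_{A_0}}=\pair f{\xi_0}-b_\delta(h+w_\delta,\Xi_\delta)-b_\delta(w_\delta,\Xi)-(b_\delta-b_0)(h,\Xi). \]
Each term is analytic in $\delta$. This completes the proof of Theorem \ref{thm:spheroid}. \qed

\section{Proof of Theorem \ref{thm:sed}}\label{sec:sed}
By rotational symmetry, spin about $\be_3$ decouples from the other motions. We therefore work in the five-dimensional space $\mathcal P$ of rigid motions with $\bo\perp\be_3$. On this space $\Res\ge c/L$, by Lemma \ref{lem:lead}. A superscript $0$ refers to the flat-ended fiber.

\subsection{Dependence on the cap}
Let $V,V'\in\mathcal P$ have coefficients at most $1$, and use stretched coordinates. Since $u^0_V=V$ on $\Sigma\subset\Sigma^0$, we have $\Res(V,V')=\int\nabla u_V^0:\nabla u_{V'}$. Hence
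\[ \Res^0(V,V')-\Res(V,V')=\pair{f^0_\epsilon}{V'-u_{V'}}. \]
On $\Sigma^0$, the field $V'-u_{V'}$ is the sum of two divergence-free fields, one supported at each end. Define $\Theta$ by
\[ a'\cdot\Theta a=\pair{f^{0,a}}{h^{a'}|_\Cy}, \]
where $f^{0,a}$ is the force of the end flow of $\Cy$, and $h^{a'}$ is the end flow of $\K$. Invariance under rotations about $\be_3$ and reflections in planes containing $\be_3$ shows that $\Theta$ is diagonal. Apply Theorem \ref{thm:end} to both factors at each end, using \eqref{force} with $r=r_*$. In the original coordinates, we obtain
\begin{equation}\label{capdiff}
\Res^0(V,V')-\Res(V,V')=\frac\epsilon L\sum_\pm V'(\pm\be_3)\cdot\Theta V(\pm\be_3)+O(\epsilon L^{-3/2}).
\end{equation}

For $V=V'\equiv a$, the left side equals $\norm{\nabla(u^0_V-u_V)}^2$. Restricting this integral to the flat-ended fiber and letting $\epsilon\to0$ gives
\[ a\cdot\Theta a\ge\norm{\nabla h^a}^2_{L^2(\Cy\setminus\K)}. \]
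If $\K\ne\Cy$ and $a\neq0$, the right side is positive. Otherwise $h^a$ would be constant outside $\K$, by analyticity, contrary to its growth.

Mirror symmetry decouples translation from rotation. By Lemma \ref{lem:lead}, the translational blocks of $\Res$ and $\Res^0$ are both $2D/L+O(L^{-3/2})$. Part (b) now follows from \eqref{capdiff} and the identity $\Res^{-1}-(\Res^0)^{-1}=\Res^{-1}(\Res^0-\Res)(\Res^0)^{-1}$.

\subsection{Classical versus slender body description}\label{sec:sbt}
We use stretched coordinates centered at the midpoint of the fiber, so that its axis is $I=[-b,b]$ with $b=1/\epsilon$. Write $\overline w(z)$ for the mean of $w$ on the circle $\rho=1$ at height $z$. The kernel $K_1$ has the Fourier symbol $m=\operatorname{diag}(m_n,m_n,m_t)$, where
\[ m_n(k)=\int_{\R^2}\frac{\frac12\abs\xi^2+k^2}{(\abs\xi^2+k^2)^2}\,\frac{J_0(\abs\xi)^2d\xi}{4\pi^2},\qquad m_t(k)=\int_{\R^2}\frac{\abs\xi^2}{(\abs\xi^2+k^2)^2}\,\frac{J_0(\abs\xi)^2d\xi}{4\pi^2}, \]
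and $J_0$ is the Bessel function. From these formulas and the asymptotics of $J_0$, both entries are comparable to $\log(2+\abs k^{-1})/(1+\abs k)$, and both satisfy $\abs{km'}\le Cm$. As $k\to0$, up to errors $O(k^2\abs{\log\abs k})$,
\[ m_n=\frac{1-2\log(\abs k/2)-2\gamma_{\rm E}}{8\pi},\qquad m_t=\frac{-1-2\log(\abs k/2)-2\gamma_{\rm E}}{4\pi}, \]
where $\gamma_{\rm E}$ is Euler's constant. These are the Keller--Rubinow eigenvalues recorded in \cite{inverse}.

Let $\mathcal H$ be the space of $g\in H^{-1/2}(\R)$ supported in $I$, with norm $\norm g_*^2=\frac1{2\pi}\int\hat g^*m\hat g\,dk$. It is a Hilbert space in which $C_c^\infty(-b,b)$ is dense. For $V\in\mathcal P$, the equation $K_1*g=\overline V$ on $(-b,b)$ therefore has a unique solution $g\in\mathcal H$. This solution minimizes
\[ J(g')=\norm{g'}_*^2-2\pair{g'}{\overline V},\qquad\text{and}\qquad J(g')-J(g)=\norm{g'-g}_*^2 . \]
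The form $\Res^{\rm s}(V,V')=\pair g{\overline{V'}}$ is symmetric and positive definite on $\mathcal P$. So \eqref{sbt} is uniquely solvable.

Normalize $V$ by $\abs\bv+\abs\bo\le1$. Let $u^{\rm s}\in\V$ be the flow generated by $g$ spread uniformly around the surface $\rho=1$. Thus $\int\nabla u^{\rm s}:\nabla w=\pair g{\overline w}$ for $w\in\V$, and $\overline{u^{\rm s}}=\overline V$ on $I$. It follows that
\[ \int\nabla u^{\rm s}:\nabla u^0_V=\norm{\nabla u^{\rm s}}^2=\norm g_*^2=\Res^{\rm s}(V,V), \]
and in particular $\norm g_*^2\le Cb/L$ by \eqref{energy}. Moreover, $u_V^0-u^{\rm s}$ is orthogonal to all fields vanishing on $\Sigma^0$. It is therefore the least-norm extension of $V-u^{\rm s}$ from $\Sigma^0$. By Lemma \ref{lem:ext}(b) and the Poincar\'e inequality on cross sections,
\begin{equation}\label{galerkin}
0\le\Res^0(V,V)-\Res^{\rm s}(V,V)=\norm{\nabla(u^0_V-u^{\rm s})}^2\le C\norm{\nabla u^{\rm s}}^2_{L^2(Z)}+C\epsilon .
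\end{equation}
The last term comes from $\nabla V$. We bound the remaining norm in two steps.

\emph{Step 1.} We claim that
\begin{equation}\label{inside}
\norm{\nabla u^{\rm s}}^2_{L^2(Z)}\le C\int\min(1,\abs k^{3/2})\,\hat g^*m\hat g\,dk .
\end{equation}
Take the Fourier transform in $z$. For $\abs k\ge1$, bound the energy in the unit disc by the energy in the plane, which is $\hat g^*m\hat g$. For $\abs k\le1$, write $\hat u^{\rm s}=M(x_\perp,k)\hat g$, where
\[ M=\frac1{4\pi^2}\int_{\R^2}e^{i\xi\cdot x_\perp}J_0(\abs\xi)\,\hat G(\xi,k)\,d\xi,\qquad\abs M\le C\log(2/\abs k). \]
The two-dimensional flow due to a uniform force on the unit circle is constant inside the circle. In computing $\nabla_\perp M$ there, we may therefore replace $\hat G(\xi,k)$ by $\hat G(\xi,k)-\hat G(\xi,0)$. This difference is bounded by $C\abs\xi^{-2}\min(1,\abs k/\abs\xi)$. So $\abs{\nabla_\perp M}+\abs{kM}\le C\abs k\log(2/\abs k)$ in the disc, and \eqref{inside} follows.

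\emph{Step 2.} We compare $g$ with its translates, following the method of Savar\'e \cite{savare}. For $1\le\tau\le b/2$, let $\sigma=1-\tau/b$ and $g_\sigma=\sigma^{-1}g(\cdot/\sigma)$. For $\abs{\tau'}\le\tau$, the translate $g'=g_\sigma(\cdot-\tau')$ belongs to $\mathcal H$. Since $\abs{km'}\le Cm$, we have $\norm{g'}_*^2\le(1+C\tau/b)\norm g_*^2$. Also
\[ \pair{g'-g}{\overline V}=\pair g{\overline V(\sigma\cdot+\tau')-\overline V}=\pair g{\overline{V'}} \]
for some $V'\in\mathcal P$ with coefficients $O(\tau/b)$. This pairing equals $\int\nabla u^{\rm s}:\nabla u^0_{V'}$, which is $O(\tau/L)$ by \eqref{energy}. Hence $\norm{g'-g}_*^2=J(g')-J(g)\le C\tau/L$.

Using this bound for the shifts $\tau'$ and $0$, we obtain $\norm{g(\cdot-\tau')-g}_*^2\le C\tau/L$. Averaging over $\tau'\in[0,\tau]$ gives
\[ \int_{\abs k\ge1/\tau}\hat g^*m\hat g\,dk\le C\tau/L . \]
The same bound holds for $\tau\ge b/2$, because $\norm g_*^2\le Cb/L$. Summing over $\tau=2^j$, we find that the right side of \eqref{inside} is at most $CL^{-1}\sum_{j\ge0}2^{-j/2}\le C/L$.

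In the original coordinates, \eqref{galerkin} and \eqref{capdiff} now give $\abs{\Res-\Res^{\rm s}}\le C\epsilon/L$ on $\mathcal P$. Both forms are bounded below by $c/L$, so their inverses differ by at most $C\epsilon L$. This proves part (a). \qed

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:ext}}
For (a), note that $\dv w$ has mean zero on $B_r\setminus X$. This domain is the union of the following sets: the half ball $B_r\cap\{z<0\}$; the set $B_r\cap\{z>z_0\}$, when $X$ is bounded; and the eight sectors
\[ B_r\cap\{\rho>1,\ \abs{\vartheta-j\pi/4}<\pi/4\},\qquad j=1,\dots,8, \]
where $\vartheta$ is the polar angle. The first two sets are convex and contain balls of radius comparable to $r$.

The $j$th sector is star-shaped with respect to the ball of radius $r/20$ centered at $\rho=r/2$, $\vartheta=j\pi/4$, $z=0$. Indeed, if $x$ lies in the sector and $n$ is the radial unit vector at $x$, then $x$ and this ball both lie in the half space $\{y:y\cdot n>1\}$. Each sector meets each of the convex sets in a volume comparable to $r^3$.

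For a finite union of domains that are star-shaped with respect to balls, Bogovski\u\i's theorem \cite[Theorem III.3.1]{galdi} gives a bounded linear right inverse of the divergence, from mean-zero $L^2$ functions to $H^1_0$. Its norm depends only on the number of pieces, the ratios of the diameter to the radii of the balls, and the relative volumes of the overlaps. All of these are controlled independently of $r$ and $z_0$, which proves (a).

For (b), extend $\xi$ by reflection across the lateral surface and the end faces, cut it off within unit distance of $X$, and apply (a). \qed

\subsection{Proof of Lemma \ref{lem:line}}
We have $\abs{\nabla H_r}\le C\abs x^{-2}$, and $\sup_x\int_Z\abs{x-x'}^{-2}dx'$ is finite. So $\abs{\nabla(H_r*g)}\le C$. Also $\abs{t\psi'}\le1$.

Now let $x\in Y$. The part of the convolution with $\abs{z-z'}\le4$ is $O(1)$, and the kernel vanishes for $\abs{z-z'}>r$. In the remaining range,
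\[ H_r(x-x')=\frac{G(\be_3)}{\abs{z-z'}}+O\Big(\frac1{\abs{z-z'}^2}+\frac1r\Big),\qquad\psi(z')=\psi(z)+O\Big(\frac{\abs{z-z'}}r\Big). \]
Since $G(\be_3)D=\frac12{\bf I}$, integration in $x'$ gives
\[ (H_r*g)(x)=\psi(z)\Big(t-\frac12\sum_{\rm ends}\log_+\frac r{1+\delta}\Big)+O(1), \]
where $\delta$ is the axial distance from $x$ to the end in question. The lemma follows, because $\int_0^\infty\log_+^2(r/\delta)\,d\delta=2r$. \qed

\end{document}
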